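\documentclass[11pt,a4paper]{amsart}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dH}{\dim_{\mathrm H}}
\newcommand{\inte}{\operatorname{int}}

\title[Solutions in the Cantor set]{Solutions of $x^\alpha+y^\alpha=1$ in the
middle-third Cantor set: a short proof for all but finitely many exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang, Li and Xi proved that, for every real $\alpha>1$, the solutions of
$x^\alpha+y^\alpha=1$ in the middle-third Cantor set form a set of positive
Hausdorff dimension. Their proof uses millions of computer checks and Fermat's
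Last Theorem. In this paper, we give a short proof, using neither, for all
$\alpha>1$ outside a finite set of rationals, with a lower bound independent of
$\alpha$. We also settle $\alpha=2$ and $\alpha=3$ by hand. We do not show that
the finite set is empty, so the theorem is not recovered at full strength.
\end{abstract}
\maketitle

\section{Introduction}

How much computation is needed to see that
\[
x^\alpha+y^\alpha=1,\qquad x,y\in C,
\]
where $C$ is the middle-third Cantor set, has a solution set of positive
dimension?

The equation goes back to Yu~\cite{Yu}, who asked about the cubic. For the
circle, Jiang, Kong, Li and Wang~\cite{JKLW} asked whether there are infinitely
many solutions and conjectured that the dimension is $\log_3(4/3)$. Infinitude
was proved by Jiang and Xie and, independently, by Li, Shen and Wu;
see~\cite{LSW}. Jiang, Li and Xi~\cite[Theorem~1.1]{JLX} then obtained positive
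dimension for every real $\alpha>1$. Their argument is analytic for irrational
exponents. For rational exponents it uses Fermat's Last Theorem, an enumeration
of over eight million fractions, and over twenty-five thousand certified
parameter cells for large $\alpha$. We know of no other proof. The corresponding
problem for straight lines was recently studied by Jiang and Xi~\cite{JX}.

\subsection{Main Results}

For $\alpha>1$, write
\[
E_\alpha:=\{(x,y)\in C\times C:x^\alpha+y^\alpha=1\}.
\]
We consider two questions:
\begin{itemize}
\item (Q1) For which exponents does $\dH E_\alpha>0$ follow with no computation?
\item (Q2) How can a single given exponent be checked by hand?
\end{itemize}

Section~\ref{subsec:cofinite} answers (Q1) up to a finite set.

\begin{theorem}\label{thm:main}
There are $c>0$ and a finite set $\mathcal X\subset\mathbb Q$ such that
$\dH E_\alpha\geq c$ for every real $\alpha>1$ outside $\mathcal X$.
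\end{theorem}

\emph{This falls short of \cite[Theorem~1.1]{JLX}, which has no exceptions.}
Our proof gives no bound on $\mathcal X$, and for its elements we have only the
sufficient condition in Theorem~\ref{thm:test}. On the other hand, the constant
$c$ does not depend on $\alpha$, which is not asserted in~\cite{JLX}.

For (Q2), put
\[
B:=\left(\frac{11}9,\frac{111}{89}\right)\cup\left(\frac53,\frac{21}{11}\right).
\]
Section~\ref{sec:special} shows that one solution with a suitable tangent is
enough.

\begin{theorem}\label{thm:test}
Let $\alpha>1$ be rational. If some $(x,y)\in E_\alpha$ with $xy>0$ satisfies
$3^\ell(x/y)^{\alpha-1}\in B$ for an integer $\ell$, then $\dH E_\alpha>0$.
This is the case for $\alpha=2$ and $\alpha=3$.
\end{theorem}

The proofs of both theorems are self-contained. Their framework is that
of~\cite{JLX}: periodicity of unique expansions, strict returns at an
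irrational slope, and rescaling near $(0,1)$. Strict returns are a branching
form of the recurrent compact sets of Moreira and Yoccoz~\cite{MY}, and the
periodicity is analogous to a result of Glendinning and Sidorov~\cite{GS}.
We make three changes.
\begin{itemize}
\item A compactness argument and Weyl's criterion treat large exponents and
large denominators together, with no parameter covers.
\item Folding the levels about the origin gives periodicity in a few lines,
with no graph search.
\item The periods divide four, so an elementary divisibility argument can
replace Fermat's Last Theorem.
\end{itemize}

The same proof gives more when combined with two recent results. These are
quoted in Section~\ref{subsec:irrational} and used nowhere else.

\begin{corollary}\label{cor:exact}
For every irrational $\alpha>1$, $\dH E_\alpha=\log_3(4/3)$.
\end{corollary}

\section{\texorpdfstring{$x^2+y^2=1$ and $x^3+y^3=1$}{The circle and the cubic}
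in the middle-third Cantor set}\label{sec:special}

In this section we prove Theorem~\ref{thm:test}.
Lemmas~\ref{lem:cover}--\ref{lem:stable} are also used for
Theorem~\ref{thm:main}; Lemma~\ref{lem:rational} is not. We work in centred
coordinates.

\begin{definition}
Let
\[
K:=3C-\tfrac32=\Bigl\{\sum_{n\geq0}\pm3^{-n}\Bigr\},\qquad
Q:=[-\tfrac32,\tfrac32]^2 .
\]
Each $z\in K^2$ has a unique \emph{address} $e_0e_1\cdots$, with
$e_n\in\{\pm1\}^2$ and $z=\sum3^{-n}e_n$. We call $z$ \emph{special} if
$e_{n+4}=e_n$ for all large $n$. Special points have rational coordinates.
For a word $w=e_0\cdots e_{n-1}$ and $F\in C^1(Q)$, put
\[
\varphi_w(z):=\sum_{i<n}3^{-i}e_i+3^{-n}z,\qquad F_w:=3^nF\circ\varphi_w .
\]
Thus $\nabla F_w=(\nabla F)\circ\varphi_w$. The squares $\varphi_{we}(Q)$ are
the four \emph{children} of $\varphi_w(Q)$.
\end{definition}

A \emph{basic interval} of depth $i$ is one of the $2^i$ intervals of length
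$3^{-i}$ in the construction of $C$. If its centre is $u_*$, it meets $C$ in
$u_*+3^{-i-1}K=u_*-3^{-i-1}K$.

\subsection*{Periodic points on the curve}

The following obstruction will exclude isolated solutions. Its first step is
taken from~\cite{JLX}, and its last is the classical study of the prime factors
of $(X^p+Y^p)/(X+Y)$.

\begin{lemma}\label{lem:rational}
Let $\alpha>1$ be rational. No $(x,y)\in E_\alpha$ with $xy>0$ has both ternary
expansions eventually periodic with period four.
\end{lemma}

\begin{proof}
Suppose otherwise. Then $x,y$ are rationals whose denominators divide
$80\cdot3^n$ for some $n$. Write $\alpha=a/b$ in lowest terms. An embedding
$\sigma$ of $\mathbb Q(x^\alpha,y^\alpha)$ in $\mathbb C$ preserves the moduli
of $x^\alpha$ and $y^\alpha$, because their $b$-th powers are rational. Also
$\sigma(x^\alpha)+\sigma(y^\alpha)=1$. By equality in the triangle inequality,
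$\sigma$ fixes both numbers, so they are rational. As $\gcd(a,b)=1$, so are
$x^{1/b}$ and $y^{1/b}$. Hence $x=(X/W)^b$ and $y=(Y/W)^b$, where $X,Y,W$ are
pairwise coprime positive integers with
\[
X^a+Y^a=W^a,\qquad W^b\mid80\cdot3^n .
\]
In particular $X\neq Y$ and $W\geq3$.

Let $a$ be even. A sum of two coprime squares is divisible by neither $3$ nor
$4$, so $W=5$ and $b=1$. Then $5^a\leq3^a+4^a$ forces $a=2$ and
$\{x,y\}=\{3/5,4/5\}$. But $3/5\notin C$.

Let $a$ be odd, and let $p$ be a prime factor of $a$. Replacing $X,Y,W$ by their
$(a/p)$-th powers, we have $X^p+Y^p=W^p$, and $W$ has no prime factor above $5$.
Put $h=X+Y$ and
\[
N:=\frac{W^p}h=\sum_{i=1}^p\binom pi h^{i-1}(-X)^{p-i}.
\]
Let $q$ be a prime factor of $N$. Then $q\leq5$, so $p\nmid q-1$, and
$X^p\equiv(-Y)^p\pmod q$ gives $q\mid h$. The sum now shows that
$q\mid pX^{p-1}$, so $q=p$, and then that $N\equiv pX^{p-1}\not\equiv0\pmod{p^2}$.
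Thus $N\leq p$. However, $h<2W$ gives $N>3^{p-1}/2>p$.
\end{proof}

\subsection*{A covering property}

This is a standard form of Newhouse's gap lemma; compare
\cite[Lemma~3.1]{LSW} and \cite[Lemma~2.3]{JLX}.

\begin{lemma}\label{lem:cover}
If $F\in C^1(Q)$ and $0<\partial_2F\leq\partial_1F\leq3\,\partial_2F$, then
$F(K^2)=F(Q)$.
\end{lemma}

\begin{proof}
Order the children of $Q$ as $(-,-)$, $(-,+)$, $(+,-)$, $(+,+)$. The vectors
from the lower left corner of a child to the upper right corner of the
preceding one are $(1,-1)$, $(-1,3)$, $(1,-1)$. The function $F$ is
nondecreasing in these directions, so the images of the children cover the
interval $F(Q)$. Every $F_w$ satisfies the same hypothesis. Hence each value in
$F(Q)$ is attained on every square of a nested sequence, and so at its limit
point in $K^2$.
\end{proof}

\subsection*{Periodicity of addresses}

For $r\in B$, put
\[
L(z):=\frac{rz_1+z_2}{r+1},\qquad
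\eta:=\frac{r-1}{r+1}\in\left(\frac1{10},\frac{11}{100}\right)
\cup\left(\frac14,\frac5{16}\right).
\]
The four values $L(e)$ are the \emph{digits} $\pm1,\pm\eta$. The child with
digit $d$ has image $[d-\frac12,d+\frac12]$ under $L$. Let $S$ be the compact
set of levels lying in two of these intervals. Note that $0\in S$.

Given $z\in K^2$, let $d_n:=L(e_n)$ and $T_n:=\sum_{i\geq0}3^{-i}d_{n+i}$. Then
\[
T_{n+1}=3(T_n-d_n),\qquad |T_n-d_n|\leq\tfrac12 .
\]
The next lemma is a version of \cite[Lemmas~2.5 and~2.9]{JLX}.

\begin{lemma}\label{lem:periodic}
Let $r\in B$, and suppose that $z\in K^2$ is not special. There are
$\varepsilon>0$ and infinitely many $n$ such that
$|T_n-d|<\frac12-\varepsilon$ for some digit $d\neq d_n$. For these $n$,
$T_n\in\inte S$.
\end{lemma}

\begin{proof}
If $|T_n-d_n|=\frac12$, then $T_{n+1}=\pm\frac32$ and the address is eventually
constant. So the second assertion follows from the first.

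Write $A_n\lesssim A_n'$ for $A_n\leq A_n'+o(1)$. If the first assertion fails,
then $|T_n-d|\gtrsim\frac12$ for all $d\neq d_n$. We consider only large $n$ and
show that $z$ is special.

If $T_n\geq0$, then $d_n>0$. Indeed, $d_n=-1$ is impossible, and $d_n=-\eta$
would give $|T_n-\eta|\leq\max\{\eta,\frac12-2\eta\}<\frac12$. The case
$T_n\leq0$ is symmetric. Put $t_n=|T_n|$. Comparing with the adjacent digits,
we find that each step is of one of two kinds:
\[
\begin{array}{llll}
\text{inner:}&|d_n|=\eta,&\frac12-\eta\lesssim t_n\lesssim\frac12,
 &t_{n+1}=3|t_n-\eta|;\\[3pt]
\text{outer:}&|d_n|=1,&\frac12+\eta\lesssim t_n,
 &t_{n+1}=3|t_n-1|.
\end{array}
\]
Give an inner step type $\mathsf a$ if $t_n>\eta$, and type $\mathsf a'$
otherwise. Give an outer step type $\mathsf c$ if $t_n>1$, and type $\mathsf b$
otherwise. The sign of $T_n$ changes exactly after $\mathsf a'$ and $\mathsf b$.
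It therefore suffices to show that the types eventually have period one or two.
Observe that
\begin{equation}\label{eq:after}
t_{n+1}\lesssim\tfrac32-3\eta\quad\text{after a step of type $\mathsf a$ or
$\mathsf b$.}
\end{equation}

Suppose that $\frac1{10}<\eta<\frac{11}{100}$. Then $\mathsf a'$ does not occur.
By \eqref{eq:after}, the value following $\mathsf{ac}$ or $\mathsf{bc}$ is
$\lesssim\frac32-9\eta<\frac12+\eta$, so both words are followed by $\mathsf a$.
If $\mathsf a$ never occurs, the types are therefore eventually constant.
After $\mathsf a$ the value is $\gtrsim\frac32-6\eta>\frac12$, so the next step
is outer. After $\mathsf{ab}$ the value is
\[
\lesssim18\eta-\frac32<\frac{7+16\eta}{18}<\frac12,
\]
so the next type is $\mathsf a$. A block $\mathsf{ac}$ starting at $n$ requires
$9(t_n-\eta)-3\gtrsim\frac12-\eta$, that is, $t_n\gtrsim(7+16\eta)/18$. It
cannot follow $\mathsf{ab}$. So if $\mathsf a$ occurs, the types end in
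$(\mathsf{ab})^\infty$ or $(\mathsf{ac})^\infty$.

Suppose that $\frac14<\eta<\frac5{16}$. After $\mathsf a'$ the value is
$\lesssim6\eta-\frac32$. Both this bound and \eqref{eq:after} are below
$\frac12+\eta$, so the types end in $\mathsf c^\infty$ or all late steps are
inner. Type $\mathsf a$ requires
$t_n=\eta+t_{n+1}/3\gtrsim(1+4\eta)/6>6\eta-\frac32$, so it cannot follow
$\mathsf a'$. The types are eventually constant.
\end{proof}

\subsection*{Returns and dimension}

The next two lemmas condense \cite[Lemmas~2.8 and~2.10]{JLX}. Put
\[
Z(T):=\{z\in K^2:L(z)=T\},\qquad T_w:=3^{|w|}\bigl(T-L(\varphi_w(0))\bigr).
\]
If $w$ is the prefix of length $n$ of the address of $z\in Z(T)$, then
$T_w=T_n$. Call $s>0$ a \emph{return exponent} for $r$ if, for every $T\in S$,
there is a finite set $\mathcal W$ of nonempty words, none a prefix of another,
such that
\begin{equation}\label{eq:return}
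T_w\in\inte S\quad(w\in\mathcal W),\qquad
\sum_{w\in\mathcal W}3^{-s|w|}\geq1 .
\end{equation}

\begin{lemma}\label{lem:returns}
Every irrational $r\in B$ has a return exponent.
\end{lemma}

\begin{proof}
Let $T\in S$. By Lemma~\ref{lem:cover}, two children of $Q$ meet $Z(T)$. A line
of irrational slope has at most one rational point, so one of these children
contains no special point of $Z(T)$. Lemma~\ref{lem:periodic} gives a square
$\varphi_w(Q)$ inside it with $T_w\in\inte S$. Two children of this square meet
$Z(T)$, and the same lemma gives such a square inside each. We thus have two
words, neither a prefix of the other, that send $T$ into $\inte S$.

This is an open condition on $T$. By compactness, words of length at most some
$M$ suffice for all $T\in S$. Take $s=(\log_32)/M$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $s$ be a return exponent for $r$. There is $\delta>0$ such that
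$\dH\{z\in K^2:F(z)=0\}\geq s$ whenever $F\in C^1(Q)$ satisfies
\begin{equation}\label{eq:close}
\sup_Q|\nabla F-\nabla L|<\delta,\qquad\operatorname{dist}(-F(0),S)<\delta .
\end{equation}
\end{lemma}

\begin{proof}
By compactness, there are $M$ and $\kappa>0$ such that each $T\in S$ has a set
$\mathcal W$ as in \eqref{eq:return} with $|w|\leq M$ and
$[T_w-\kappa,T_w+\kappa]\subset S$ for all $w\in\mathcal W$. Put
$\delta=\kappa/(4\cdot3^M)$. Given $F$, choose $T\in S$ with $|F(0)+T|<\delta$.
Then $|F-(L-T)|\leq4\delta$ on $Q$, so $|F_w(0)+T_w|\leq\kappa$ for
$w\in\mathcal W$. Hence each $F_w$ again satisfies \eqref{eq:close}.

Iterating gives a tree of selected squares. On a selected square,
$|F(\varphi_w(0))|=O(3^{-|w|})$, so every infinite branch converges to a zero of
$F$ in $K^2$. Divide the mass of each selected square among its successors in
proportion to $3^{-s|w|}$. By \eqref{eq:return}, a selected square of depth $n$
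has mass at most $3^{-sn}$. Any square of depth $n$ and positive mass lies in a
selected square of depth greater than $n-M$. A ball of radius $3^{-n}$ therefore
has mass $O(3^{-sn})$, and the mass distribution principle applies.
\end{proof}

\subsection*{One solution suffices}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Choose basic intervals $I,J$ of depths $i$ and $j=i+\ell$ around the
coordinates of the given solution. Take them so short that $xy>0$ and
$3^\ell(x/y)^{\alpha-1}\in B$ on $I\times J$. Identify $I\times J$ with $Q$ by
increasing affine maps, and let $F$ be $x^\alpha+y^\alpha-1$ in these
coordinates. Then $\partial_1F/\partial_2F=3^\ell(x/y)^{\alpha-1}\in B$. The zero
set $Z$ of $F$ in $K^2$ is nonempty and compact. By Lemma~\ref{lem:rational}, it
has no special point.

Fix $z\in Z$, with address prefixes $w_n$. Use the slope
$r=\partial_1F(z)/\partial_2F(z)$ to define $L$, $S$ and $T_n$, and put
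$\Lambda=\partial_1F(z)+\partial_2F(z)$. Since $F(z)=0$ and $\nabla F$ is
continuous,
\begin{equation}\label{eq:blowup}
F_{w_n}/\Lambda=L-T_n+o(1)\quad\text{in }C^1(Q).
\end{equation}
For the large indices $n$ supplied by Lemma~\ref{lem:periodic}, $F$ thus changes
sign on a child of $\varphi_{w_n}(Q)$ not containing $z$. By
Lemma~\ref{lem:cover}, that child meets $Z$. So $Z$ is perfect, and hence
uncountable.

The ratio $x/y$ is injective on the curve, so we may choose $z$ with $r$
irrational. Since $T_n\in S$ infinitely often, \eqref{eq:blowup} shows that some
$F_{w_n}/\Lambda$ satisfies \eqref{eq:close}. Lemmas~\ref{lem:returns}
and~\ref{lem:stable} give $\dH E_\alpha>0$.

For $\alpha=2$, we use the rectangle found in~\cite{JLX}:
$3^8x\in[6336,6337]$ and $3^7y\in[566,567]$. Its sides are basic intervals,
since $6336=22200200_3$ and $566=0202222_3$. We have
\[
6336^2+9\cdot566^2<3^{16}<6337^2+9\cdot567^2,\qquad
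\frac x{3y}\in\left[\frac{6336}{5103},\frac{6337}{5094}\right]\subset B .
\]
For $\alpha=3$, take $81x\in[72,73]$ and $81y\in[54,55]$, where $72=2200_3$ and
$54=2000_3$. Then
\[
72^3+54^3<81^3<73^3+55^3,\qquad
\frac{x^2}{y^2}\in\left[\frac{72^2}{55^2},\frac{73^2}{54^2}\right]\subset B .
\]
In both cases Lemma~\ref{lem:cover} supplies the required solution.
\end{proof}

\section{Letting the exponent \texorpdfstring{$\alpha$}{alpha} vary}

We now look for a piece of the curve near $(0,1)$ to which
Lemma~\ref{lem:stable} applies directly. Throughout this section, fix
\[
r=\sqrt{3/2}\in B,
\]
a return exponent $c$ for $r$, and the corresponding $\delta$. Call
$H\in C^1(Q)$ \emph{good} if, possibly after exchanging the two variables,
\[
\sup_Q|\nabla H-\nabla L|<\delta,\qquad|H(0)|<\delta .
\]
Good functions form an open subset of $C^1(Q)$. Since $0\in S$, the zeros of a
good function in $K^2$ have dimension at least $c$.

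\subsection{All but finitely many exponents}\label{subsec:cofinite}

We first replace the curve by its logarithmic model, as in~\cite{JLX}.

\begin{lemma}\label{lem:model}
Let $I,J\subset[2/3,1]$ be basic intervals with depths $i,j$ and centres
$u_*,v_*$, and let $p\in\mathbb Z+\alpha\mathbb Z$. For $z\in Q$, put
\[
u=u_*+3^{-i-1}z_1,\qquad v=v_*-3^{-j-1}z_2,\qquad
G(z)=\alpha\log u-\log(\alpha v)+p\log3 .
\]
If $G/\Lambda$ is good for some $\Lambda>0$, then $\dH E_\alpha\geq c$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem, there are integers $k,m\to\infty$ with
$m-\alpha k\to p$. Set $x=3^{-k}u$ and $y=1-3^{-m}v$. This invertible affine map
sends $K^2$ into $C^2$. Write $1-(1-t)^\alpha=\alpha t\,\psi(t)$, where $\psi$ is
smooth near $0$ and $\psi(0)=1$. The curve is the zero set of
\[
\alpha\log x-\log(1-y^\alpha)
=\alpha\log u-\log(\alpha v)+(m-\alpha k)\log3-\log\psi(3^{-m}v).
\]
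This converges to $G$ in $C^1(Q)$, so its quotient by $\Lambda$ is eventually
good.
\end{proof}

To make the model good, we must control its slope and its value at the centre.
The two parts of the next lemma do this. Part (i) is due to Athreya, Reznick and
Tyson~\cite{ART}, and part (ii) is classical; see~\cite{Coquet}. Let
$\mathcal N_N$ be the set of integers in $[0,3^N)$ whose ternary digits are all
$0$ or $2$.

\begin{lemma}\label{lem:freedom}
\textup{(i)} Every $q\in[2/3,3/2]$ is a quotient of two points of
$C\cap[2/3,1]$.

\textup{(ii)} If $\omega$ is irrational and $\gamma>0$, then
$\omega\mathcal N_N$ is $\gamma$-dense modulo $1$ for large $N$.
\end{lemma}

\begin{proof}
(i) We may assume $q\geq1$. The function $qu-v$ vanishes somewhere on
$[2/3,1]^2$. Apply Lemma~\ref{lem:cover} after reflecting $v$.

(ii) For an integer $h\neq0$, the mean of $\exp(2\pi\mathrm i\,hq\omega)$ over
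$q\in\mathcal N_N$ has modulus $\prod_{n<N}|\cos(2\pi h3^n\omega)|$. If this does
not tend to zero, the distance from $2h3^n\omega$ to $\mathbb Z$ tends to zero.
That distance triples at each step while it is below $1/6$. It must then
eventually vanish, which makes $\omega$ rational. Weyl's criterion gives the
claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal X=\{\alpha>1:\dH E_\alpha<c\}$, and suppose that $\mathcal X$ is
not a finite set of rationals. Then it contains an irrational number, or
rationals with unbounded denominators, or arbitrarily large numbers. So there is
a sequence $\alpha_n\in\mathcal X$, possibly constant, with one of the following
properties:
\begin{itemize}
\item[(A)] for each $\gamma>0$, the set $\mathbb Z+\alpha_n\mathbb Z$ is
$\gamma$-dense in $\mathbb R$ for large $n$;
\item[(B)] $\alpha_n\to\infty$.
\end{itemize}
Write $\alpha_n=3^{h_n}\tau_n$, with integers $h_n\geq0$ and $\tau_n\in[1,3)$.
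Passing to a subsequence, assume that $\tau_n\to\tau$.

\emph{The slope.}
The union of $r^{-1}[2/3,3/2]$ and $r[2/3,3/2]$ is an interval whose endpoints
have ratio $27/8>3$. It contains $3^\ell\tau$ for some integer $\ell$. By
Lemma~\ref{lem:freedom}(i), there are $u_0,v_0\in C\cap[2/3,1]$ with
\[
\rho:=3^\ell\tau v_0/u_0\in\{r,1/r\}.
\]
For a large integer $j$, let $J$ be the basic interval of depth $j$ containing
$v_0$, with centre $v_*$. Put
\[
i_n=j-\ell+h_n,\qquad\Lambda=(1+\rho)3^{-j-1}/v_0 .
\]
For any basic interval $I\subset[2/3,1]$ of depth $i_n$, the function $G$ of
Lemma~\ref{lem:model}, with $\alpha=\alpha_n$, has
\[
\frac{\nabla G}{\Lambda}
=\frac1{1+\rho}\left(\rho\,\frac{\tau_n}{\tau}\,\frac{u_0}u,\ \frac{v_0}v\right).
\]
Up to exchanging the variables, $(\rho,1)/(1+\rho)$ is $\nabla L$. Hence we can
fix a small $\varepsilon>0$, and then $j>|\ell|$ with
$3^{|\ell|-j}<\varepsilon$, so that the gradient condition for goodness holds
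whenever $n$ is large and $I\subset(u_0-\varepsilon,u_0+\varepsilon)$.

\emph{The level.}
Put $\gamma=\delta\Lambda/\log3$, which does not depend on $n$. It remains to
find, for large $n$, such an interval $I$, with centre $u_*$, and
$p\in\mathbb Z+\alpha_n\mathbb Z$ satisfying
\begin{equation}\label{eq:phase}
\bigl|\alpha_n\log_3u_*-\log_3(\alpha_nv_*)+p\bigr|<\gamma .
\end{equation}
In case (A), take the interval $I$ of depth $i_n$ containing $u_0$, and choose
$p$ by density.

In case (B), $i_n\to\infty$. Every neighbourhood of $u_0$ contains uncountably
many points of $C\cap[2/3,1]$. Choose one, $u_1$, with $|u_1-u_0|<\varepsilon$,
such that
\[
\omega:=\frac{3^{\ell-j}\tau}{u_1\log3}
\]
is irrational. Fix $N$ such that $\omega\mathcal N_N$ is $\gamma/2$-dense modulo
$1$. For large $n$, the basic interval of depth $i_n-N$ containing $u_1$ lies in
$(u_0-\varepsilon,u_0+\varepsilon)\cap[2/3,1]$. Its basic subintervals of depth
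$i_n$ have centres $\xi_n+q3^{-i_n}$, $q\in\mathcal N_N$, where $\xi_n\to u_1$.
Since $\alpha_n3^{-i_n}=3^{\ell-j}\tau_n$, we have
\[
\alpha_n\log_3(\xi_n+q3^{-i_n})-\alpha_n\log_3\xi_n\longrightarrow q\omega
\qquad(q\in\mathcal N_N).
\]
As $u_*$ runs through these centres, the numbers $\alpha_n\log_3u_*$ are
therefore $\gamma$-dense modulo $1$ for large $n$. One of them satisfies
\eqref{eq:phase} with an integer $p$.

In either case $G/\Lambda$ is good for large $n$. Lemma~\ref{lem:model} gives
$\dH E_{\alpha_n}\geq c$, contradicting $\alpha_n\in\mathcal X$.
\end{proof}

\subsection{The dimension for irrational exponents}\label{subsec:irrational}

The preceding proof works with any return exponent for $r=\sqrt{3/2}$. Put
$D=\log_3(4/3)$. We quote two results from recent preprints.
\begin{itemize}
\item Every set $C\cap(\sqrt{3/2}\,C+t)$ with at least two points has Hausdorff
dimension $D$ \cite[Theorem~1.1 and the verification of (1.3)]{JX}.
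\item For every $\alpha>1$, $\dH E_\alpha\leq D$ \cite[Theorem~3.2]{JLX}.
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Let $0<s<D$ and $T\in S$. The set $Z(T)$ has at least two points, so it has
infinite $s$-dimensional Hausdorff measure by the first result. Given $n$, cut
the address of each nonspecial point of $Z(T)$ at its first prefix $w$ with
$|w|\geq n$ and $T_w\in\inte S$. Such a prefix exists by
Lemma~\ref{lem:periodic}. None of these words is a prefix of another, and their
squares cover all but at most one point of $Z(T)$. For large $n$ we thus have
$\sum3^{-s|w|}>1$, and a finite subfamily satisfies \eqref{eq:return}.

So every $s\in(0,D)$ is a return exponent, and Theorem~\ref{thm:main} holds with
$c=s$. For irrational $\alpha$ this gives $\dH E_\alpha\geq D$. The second result
gives equality.
\end{proof}

A computer-free proof for every exponent is still missing. What remains is a
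finite set of rationals, which the compactness argument does not identify. For
those that Theorem~\ref{thm:test} does not reach, the only proof we know is the
computation in~\cite{JLX}. Together with that computation,
Theorem~\ref{thm:main} shows that $\inf_{\alpha>1}\dH E_\alpha>0$.

\end{document}
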